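\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NNS}{{\mathbb{N}^*}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\nub}{\nu_{\B}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\eps}{\varepsilon}

\title{The $\B$-free flow without ergodic theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be a family of pairwise coprime integers with summable reciprocals. El Abdalaoui, Lema\'nczyk and de la Rue proved that the characteristic function of the $\B$-free integers is generic for a shift-invariant measure, and that the resulting system is isomorphic to a minimal rotation on a compact group.

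We derive this theorem from the Chinese Remainder Theorem and a union bound. Applying the bound at a well-chosen random position gives the isomorphism, with no appeal to ergodicity or to spectral theory. Both halves of the theorem come with explicit error terms.
\end{abstract}

\maketitle

\section{Introduction and overview}

We write $\NNS:=\{1,2,\ldots\}$ and $X:=\{0,1\}^{\NNS}$. The \emph{shift} $S$ acts on $X$ by $(Sx)_n:=x_{n+1}$. A sequence $x\in X$ is \emph{generic} for a probability measure $\nu$ when
\[
 \frac1N\sum_{0\le n<N}\ind{C}(S^nx)\xrightarrow[N\to\infty]{}\nu(C)
\]
for every cylinder set $C$. It \emph{vanishes on} a residue class when $x_n=0$ for all $n\in\NNS$ in that class.

\subsection{$\B$-free integers and the main theorem}

Fix a set $\B=\{b_k:k\ge1\}$ of integers $b_k\ge2$ such that
\begin{equation}\label{eq:coprime}
 \gcd(b_j,b_k)=1\quad\text{for }j\ne k,
\end{equation}
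and
\begin{equation}\label{eq:summable}
 \sum_{k\ge1}\frac1{b_k}<\infty.
\end{equation}
Following Erd\H{o}s~\cite{erdos}, call an integer \emph{$\B$-free} if no $b_k$ divides it. Let $\eta\in X$ be the characteristic function of the positive $\B$-free integers. When $\B$ consists of the squares of the primes, the block frequencies of $\eta$ were found by Mirsky~\cite{mirsky}, and its dynamical study was proposed by Sarnak~\cite{sarnak}.

Let $\PP$ be the Haar probability measure on $\Omega:=\prod_{k\ge1}\ZZ/b_k\ZZ$, so that the coordinates $\omega_k$ are independent and uniform. Let $T$ be the rotation by $(1,1,\ldots)$, and define $\varphi:\Omega\to X$ by
\begin{equation}\label{eq:phi}
 \varphi(\omega)_n=1\iff \omega_k+n\ne0\text{ in }\ZZ/b_k\ZZ\text{ for every }k\ge1.
\end{equation}
Thus $\eta=\varphi(0)$. The image $\nub$ of $\PP$ under $\varphi$ is known as the \emph{Mirsky measure}. Finally, $X_\B$ is the closed shift-invariant set of \emph{admissible} sequences, those which vanish on at least one class modulo each $b_k$.

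The main theorem of El Abdalaoui, Lema\'nczyk and de la Rue \cite[Theorems~3.1 and~4.1]{alr} has two halves:
\begin{itemize}
 \item The minimal rotation $(\Omega,\PP,T)$ is isomorphic, through $\varphi$, to $(X_\B,\nub,S)$ (Theorem~\ref{thm:iso}).
 \item Every block occurs in $\eta$ with the frequency prescribed by $\nub$ (Theorem~\ref{thm:generic}).
\end{itemize}
We prove both under the same hypotheses \eqref{eq:coprime} and~\eqref{eq:summable}.

\subsection{Earlier proofs}

Cellarosi and Sinai~\cite{cs} obtained the isomorphism in the square-free case by computing the spectrum and applying the Halmos--von Neumann theorem. The strategy of~\cite{alr}, which we keep, is to show that $\varphi(\omega)$ almost surely vanishes on only one class modulo each $b_k$. There, one determines the invariant $\sigma$-algebra of $T^{b_k}$, deduces that a certain conditional probability is $0$ or $1$, and excludes the value $1$ by evaluating an infinite product.

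The later proofs known to us also rest on ergodic or spectral theory. Baake and Huck~\cite{bh}, working with lattice points, give one argument through diffraction and another through ergodicity. Keller and Richard use the almost sure maximal density of weak model sets~\cite{kr1}, or the aperiodicity of their window~\cite{kr2}. Extensions to other sieves are given in~\cite{dkkl,adk,araujo}, and in the recent paper~\cite{cellarosi} the statement on residue classes is drawn from the pointwise ergodic theorem. The most economical form of these arguments has two ingredients: for $r\ne0$ the set $\{\omega:\omega_k=r,\ \omega_j\ne0\text{ for all }j\}$ has positive measure, and $T$ is ergodic, so that almost every orbit visits this set.

As for genericity, it is proved by approximating $\eta$ with periodic sequences. This method goes back at least to Davenport and Erd\H{o}s~\cite{de}, and is developed in general form in~\cite{bklr}. In~\cite{alr} it is preceded by an inclusion--exclusion reduction to special cylinders.

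\subsection{The present proof}

The periodic approximation relies on the fact that the moduli $b_j$, $j>K$, are unlikely to strike a given position. Our observation is that this remains true if the position is chosen \emph{after looking at} $\omega_1,\ldots,\omega_K$. One may then pick, in the class to be tested, a position spared by the first $K$ moduli. It survives the whole sieve with probability tending to~$1$, so there is no positive probability to upgrade by a zero--one law. The isomorphism thus costs a few lines beyond an estimate that genericity requires anyway.

The closest argument we know is the classical count of $\B$-free integers in an arithmetic progression (see \cite[Section~2.3]{klw}), which concerns the single point $\omega=0$. We have not seen the random position used for the isomorphism. For genericity we claim no new idea: we merely treat all cylinders at once, without inclusion--exclusion.

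The proof of the main theorem consists of Sections~\ref{sec:flow} and~\ref{sec:iso} and the first proof of Section~\ref{sec:freq}. Nothing after that is needed for it. We go on to recover the results of~\cite{alr} on the orbit closure, short intervals and entropy, and to show that the method also works without coprimality. The parts of~\cite{alr} on arithmetic subsequences and on the M\"obius function are not revisited.

\section{The $\B$-free flow and its truncations}\label{sec:flow}

For $K\ge1$, put
\[
 Q_K:=b_1\cdots b_K,\qquad \eps_K:=\sum_{j>K}\frac1{b_j},
\]
so that $\eps_K\to0$. Define $\varphi_K:\Omega\to X$ as in~\eqref{eq:phi}, but using only the indices $k\le K$. The maps $\varphi_K$ are continuous and converge pointwise to $\varphi$, which is therefore Borel. We have $\varphi\circ T=S\circ\varphi$, and likewise for $\varphi_K$. Moreover $\varphi(\omega)$ vanishes on the class $-\omega_k$ modulo $b_k$. Hence $\nub$ is shift-invariant and carried by $X_\B$.

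We use the Chinese Remainder Theorem in the following form, which also shows that $T$ is minimal.
\begin{itemize}
 \item[$(*)$] For any $\omega\in\Omega$, as $n$ runs through $Q_K$ consecutive integers, the tuple $(\omega_1+n,\ldots,\omega_K+n)$ takes each of its $Q_K$ possible values exactly once.
\end{itemize}

\begin{lemma}\label{lemma:tail}
If $n:\Omega\to\NNS$ depends only on $\omega_1,\ldots,\omega_K$, then
\[
 \PP\bigl(\varphi(\omega)_{n(\omega)}\ne\varphi_K(\omega)_{n(\omega)}\bigr)\le\eps_K.
\]
\end{lemma}

\begin{proof}
The two symbols can differ only if $\omega_j+n(\omega)=0$ for some $j>K$. For each such $j$ this has probability $1/b_j$, because $\omega_j$ is uniform and independent of~$n(\omega)$.
\end{proof}

\section{The measurable system $(X_\B,\nub,S)$}\label{sec:iso}

\begin{theo}\label{thm:iso}
The systems $(\Omega,\PP,T)$ and $(X_\B,\nub,S)$ are measurably isomorphic, and $\varphi$ realizes the isomorphism.
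\end{theo}

We have to recover $\omega$ from $\varphi(\omega)$, and the next statement says how.

\begin{prop}\label{prop:unique}
For almost every $\omega$ and every $k\ge1$, the only class modulo $b_k$ on which $\varphi(\omega)$ vanishes is $-\omega_k$.
\end{prop}

\begin{proof}
Fix $k$ and a nonzero $r\in\ZZ/b_k\ZZ$, and let $E$ be the event that $\varphi(\omega)$ vanishes on the class $r-\omega_k$. As there are countably many pairs $(k,r)$, it suffices to show that $\PP(E)=0$. For $K\ge k$, let $n(\omega)\in\{1,\ldots,Q_K\}$ be the solution, given by~$(*)$, of
\[
 \omega_k+n=r,\qquad \omega_j+n=1\quad(j\le K,\ j\ne k).
\]
Then $\varphi_K(\omega)_{n(\omega)}=1$ for all $\omega$, whereas $\varphi(\omega)_{n(\omega)}=0$ on $E$. By Lemma~\ref{lemma:tail}, $\PP(E)\le\eps_K$, and we let $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
It remains to write down the usual inverse map (compare~\cite{klw}). Let $Y$ be the Borel set of sequences that vanish on exactly one class modulo each $b_k$. For $x\in Y$, call this class $-\theta(x)_k$. The map $\theta:Y\to\Omega$ is Borel, and $\theta(\varphi(\omega))=\omega$ whenever $\varphi(\omega)\in Y$. By the proposition, the $T$-invariant set $\Omega_0:=\bigcap_{m\in\ZZ}T^m\varphi^{-1}(Y)$ has full measure. So $\varphi$ is a bijection, with Borel inverse $\theta$, from $\Omega_0$ onto the Borel set
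\[
 \{x\in Y:\ \theta(x)\in\Omega_0,\ \varphi(\theta(x))=x\}.
\]
It sends $\PP$ to $\nub$ and intertwines $T$ with $S$.
\end{proof}

In particular $(X_\B,\nub,S)$, like every minimal rotation, is ergodic with discrete spectrum and zero entropy. Notice also that the proof of the proposition inspects only positions up to $Q_K$. For $K\ge k$, the coordinate $\omega_k$ can therefore be read from the first $Q_K$ symbols of $\varphi(\omega)$ with probability at least $1-(b_k-1)\eps_K$.

\section{Block frequencies in $\eta$}\label{sec:freq}

\begin{theo}\label{thm:generic}
Let $C$ be a cylinder set depending on the first $L$ coordinates. For all $N,K\ge1$,
\[
 \biggl|\frac1N\sum_{0\le n<N}\ind{C}(S^n\eta)-\nub(C)\biggr|\le 2L\eps_K+\frac{L^2+Q_K}{N}.
\]
Consequently, $\eta$ is generic for $\nub$.
\end{theo}

\begin{proof}
For a finite nonempty interval $I$ of nonnegative integers, let $F(x)$ be the average of $\ind{C}(S^nx)$ over $n\in I$. Let $R_K$ be the set of positive multiples of the $b_j$, $j>K$. Then
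\begin{equation}\label{eq:three}
\begin{aligned}
 \bigl|F(\eta)-F(\varphi_K(0))\bigr|&\le L\,\bigl(|R_K\cap I|+L\bigr)/|I|,\\
 \bigl|F(\varphi_K(0))-\PP(\varphi_K\in C)\bigr|&\le Q_K/|I|,\\
 \bigl|\PP(\varphi_K\in C)-\nub(C)\bigr|&\le L\eps_K.
\end{aligned}
\end{equation}
For the first line, $\eta$ and $\varphi_K(0)$ agree outside $R_K$, each position affects at most $L$ terms of $F$, and $F$ involves at most $L$ positions outside $I$. For the second, by $(*)$ the average of $\ind{C}(\varphi_K(T^n0))$ over any $Q_K$ consecutive values of $n$ equals $\PP(\varphi_K\in C)$. The third is Lemma~\ref{lemma:tail} at the constant positions $1,\ldots,L$.

Take $I=[0,N)$, for which $|R_K\cap I|\le\sum_{j>K}N/b_j=N\eps_K$, and add the three lines. Genericity follows by letting $N\to\infty$, then $K\to\infty$.
\end{proof}

The main theorem is now proved. The next consequence uses the construction of \cite[Proposition~2.5]{alr}.

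\begin{corollary}\label{cor:orbit}
Each block of an admissible sequence occurs in $\eta$ with positive frequency. Hence the orbit closure of $\eta$ is $X_\B$.
\end{corollary}

\begin{proof}
Let $x\in X_\B$ and $L\ge1$. Choose $K$ with $L\eps_K<1$, so that $b_j>L$ for $j>K$. For $j\le K$, require $-\omega_j$ to be a fixed class on which $x$ vanishes. For $1\le m\le L$, require $\omega_{K+m}=-m$ if $x_m=0$, and $\omega_{K+m}=0$ otherwise. This event has positive probability, and on it $\varphi_{K+L}(\omega)$ begins with $x_1\ldots x_L$. Independently, with probability at least $1-L\eps_K>0$, the remaining coordinates strike none of the positions $1,\ldots,L$. The block $x_1\ldots x_L$ thus has positive measure, and Theorem~\ref{thm:generic} applies. The reverse inclusion holds because $\eta\in X_\B$.
\end{proof}

The block $101$, and the block $11$ when $2\notin\B$, give the twin $\B$-free integers of~\cite{alr}.

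\subsection{Short intervals}

Since \eqref{eq:three} holds for any interval, the counting argument of \cite[Theorem~4.5]{alr} can be inserted directly.

\begin{theo}\label{thm:short}
Suppose that, for some $M$, we have $|\B\cap[t,t+\sqrt t\,]|\le M$ for all large $t$. Then every cylinder set $C$ satisfies
\[
 \frac1{\sqrt N}\sum_{N\le n<N+\sqrt N}\ind{C}(S^n\eta)\xrightarrow[N\to\infty]{}\nub(C).
\]
\end{theo}

\begin{proof}
Let $I$ be the set of integers in $[N,N+\sqrt N)$, so that $|I|\sim\sqrt N$, and fix $D\ge1$. A modulus $b\le D\sqrt N$ has at most $\sqrt N/b+1\le(D+1)\sqrt N/b$ multiples in $I$. If $b>D\sqrt N$ and $ib\in I$, then $i<2\sqrt N/D$, and $b\in[t,t+\sqrt t\,]$ with $t:=N/i>D\sqrt N/2$. For large $N$, each $i$ thus accounts for at most $M$ such moduli. Hence
\[
 \limsup_{N\to\infty}\frac{|R_K\cap I|}{|I|}\le(D+1)\eps_K+\frac{2M}{D}.
\]
Add the lines of~\eqref{eq:three}, and let $N$, $K$ and $D$ tend to infinity in this order.
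\end{proof}

\section{Topological entropy of $X_\B$}

Let $\gamma(n)$ count the blocks of length $n$ in $X_\B$, so that $h_{\mathrm{top}}(X_\B)=\lim\frac1n\log_2\gamma(n)$. In the following proof, the upper bound is that of \cite[Theorem~5.3]{alr}. The lower bound is the standard one for hereditary subshifts (see~\cite{bh}).

\begin{theo}
We have $h_{\mathrm{top}}(X_\B)=\delta$, where $\delta:=\prod_{k\ge1}(1-1/b_k)$.
\end{theo}

\begin{proof}
Put $\delta_K:=\prod_{k\le K}(1-1/b_k)$. Every admissible sequence lies coordinatewise below some $\varphi_K(\omega)$. There are at most $Q_K$ sequences $\varphi_K(\omega)$, and by $(*)$ each has $\delta_KQ_K$ ones in $[1,Q_K]$. So $\gamma(Q_K)\le Q_K2^{\delta_KQ_K}$, and letting $K\to\infty$ gives $h_{\mathrm{top}}(X_\B)\le\delta$.

The expected number of ones of $\varphi(\omega)$ in $[1,n]$ is $\delta n$, so some admissible sequence has at least that many. Erasing ones preserves admissibility, whence $\gamma(n)\ge2^{\delta n}$.
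\end{proof}

\section{A version without coprimality}

The following statement is known: it is contained in the results of Dymek, Kasjan, Ku\l aga-Przymus and Lema\'nczyk~\cite{dkkl} on taut sets. We include it because our proof needs little more than a different choice of the random position.

\begin{theo}
Keep~\eqref{eq:summable}, and instead of~\eqref{eq:coprime} assume only that no element of $\B$ divides another. Let $\Omega$ be the closed subgroup of $\prod_k\ZZ/b_k\ZZ$ generated by $(1,1,\ldots)$, with Haar probability measure $\PP$. Then Theorems~\ref{thm:iso} and~\ref{thm:generic} hold, with $Q_K:=\operatorname{lcm}(b_1,\ldots,b_K)$.
\end{theo}

\begin{proof}
For each $K$, the tuple $(\omega_1,\ldots,\omega_K)$ is uniform on the cyclic group of order $Q_K$ generated by $(1,\ldots,1)$. So $(*)$ still holds, and so does Lemma~\ref{lemma:tail} for constant positions. Only the proof that $\PP(E)=0$ in Proposition~\ref{prop:unique} has to change.

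View $r$ as an integer with $0<r<b_k$, put $d:=\gcd(r,b_k)$, and let $K\ge k$. The unit $r/d$ modulo $b_k/d$ lifts to a unit $u$ modulo $Q_K$, and $du\equiv r\pmod{b_k}$. No $b_j$ with $j\le K$ divides $du$, for it would divide $d$, a proper divisor of $b_k$. By $(*)$, choose $n(\omega)\in\{1,\ldots,Q_K\}$ such that $\omega_j+n(\omega)=du$ in $\ZZ/b_j\ZZ$ for all $j\le K$. As before, $\varphi_K(\omega)_{n(\omega)}=1$ for all $\omega$, and $\varphi(\omega)_{n(\omega)}=0$ on $E$.

Let $j>K$ and $g:=\gcd(b_j,Q_K)$. Given $\omega_1,\ldots,\omega_K$, the residue $\omega_j+n(\omega)$ is uniform among the $b_j/g$ residues congruent to $du$ modulo $g$. These include $0$ only if $g$ divides $du$, hence $d$. So $\omega_j+n(\omega)=0$ has probability at most $d/b_j$. Summing over $j>K$ gives $\PP(E)\le d\,\eps_K$, which tends to~$0$.
\end{proof}

\end{document}
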